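\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\def \x {\times}

\begin{document}

\title[Four-manifolds with genus one broken Lefschetz fibrations]
{Classification of $4$-manifolds admitting genus one broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine the closed oriented $4$-manifolds that admit a broken Lefschetz fibration over the $2$-sphere whose regular fibers are unions of spheres and tori. We allow any number of round singular circles, of crossings between them, and of fiber components. The manifolds in question are exactly those obtained by surgeries along circles from connected sums of complex projective planes of either orientation, elliptic surfaces $E(n)$, and two families of lens space bundles over the circle. We derive consequences for scalar curvature and for K\"ahler surfaces, and show that a homotopy $4$-sphere with such a fibration is standard if the fibers are connected.
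\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented smooth $4$-manifold admits a broken Lefschetz fibration over the $2$-sphere \cite{Sa1,B,L}, so the existence of one carries information only once its fibers are restricted. Baykur and Kamada \cite{BK} proposed to bound the genus of the fibers and to ask which $4$-manifolds remain. For Lefschetz fibrations of genus one the answer is the theorem of Kas and Moishezon \cite{K,Mo}. Baykur and Kamada extended it, up to blow-ups, to \emph{simplified} broken Lefschetz fibrations of genus one, and Hayano \cite{H1,H2} removed the need for blow-ups. A simplified fibration has connected fibers and at most one round singular circle, with embedded image, so it is governed by a single factorization in $SL(2,\Z)$. The later classifications of Behrens \cite{Be} and of Behrens, Cavalcanti and Klaasse \cite{BCK} also rest on torus fibrations over a disk. In a general fibration with small fibers the round circles cross, the fibers have many components, and the torus components sweep out surfaces of arbitrary topology. Such a fibration can be simplified by a homotopy \cite{BS}, but the process raises the genus.

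We solve the genus one problem without any simplifying assumption. For a $3$-manifold $L$ of Heegaard genus at most one, let $N^+(L)=S^1\x L$, and let $N^-(L)$ be the mapping torus of the involution of $L$ that acts by $-1$ on the Heegaard torus. Our main result (Theorem~\ref{main}) reads as follows.

\begin{quote}
\emph{A closed oriented $4$-manifold admits a broken Lefschetz fibration over $S^2$ whose regular fibers are unions of spheres and tori if and only if it is obtained by surgeries along circles from a connected sum of copies of $\CP$, $\CPb$, $E(n)$ and $N^{\pm}(L)$.}
\end{quote}

\noindent This class is much larger than the list for simplified fibrations. It contains every connected sum of $K3$ surfaces and every double of a $2$-handlebody, so all finitely presented groups occur. Yet each of its members is a connected sum of elliptic surfaces $E(n)$ and a manifold of positive scalar curvature (Corollary~\ref{psc}). This lets us decide exactly which K\"ahler surfaces belong to it (Corollary~\ref{kahler}). Up to connected sums with projective planes, membership is a condition on the fundamental class in $H_4(\pi_1)$ (Corollary~\ref{stable}). We also prove the smooth Poincar\'e conjecture for genus one fibrations with connected fibers and any number of round circles (Theorem~\ref{sphere}).

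The proof first removes the sphere fibers by surgery (Section~\ref{sec:spheres}). Filling sphere fibers with balls is an idea used by Saeki and Suzuoka \cite{SS} for generic maps with no other fibers. What remains is a genus one Lefschetz fibration over a surface with boundary, with a circle collapsed in each boundary fiber. We cut it along copies of $S^3$ and $S^1\x S^2$ lying over arcs, as Orlik and Raymond \cite{OR} did for torus actions. The main point is that a suitable arc always exists. We find it by mapping the base to the Farey tree (Section~\ref{sec:arcs}), which takes the place of the chart descriptions of \cite{KMMW,BK}. The converse is proved in Section~\ref{sec:main}. The result is a $4$-dimensional counterpart of Saeki's theorem that the closed orientable $3$-manifolds with a Morse function having only sphere and torus levels are the connected sums of lens spaces and copies of $S^1\x S^2$ \cite{Sa2}. It is also close in spirit to Martelli's description of $4$-manifolds of shadow-complexity zero \cite{Ma}.

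\section{Preliminaries}

Manifolds are smooth, compact and oriented. A $4$-manifold carrying a broken Lefschetz fibration is assumed closed and connected, but the manifolds obtained by cutting it may be disconnected.

\subsection{Broken Lefschetz fibrations} \

A \emph{broken Lefschetz fibration} (BLF) is a smooth map $f:X\to S^2$ that is a submersion away from a finite set $C$ and a closed $1$-manifold $Z$, with local models
\[ (u,v)\mapsto u^2+v^2 \qquad\text{and}\qquad (t,x_1,x_2,x_3)\mapsto (t,\,x_1^2-x_2^2-x_3^2) \]
at the points of $C$ and $Z$, respectively. The charts at the \emph{Lefschetz points} $C$ preserve orientations. The components of $Z$ are the \emph{round circles}. We include general position in the definition: $f|_Z$ has only transverse double points, $f|_C$ is injective, and $f(C)\cap f(Z)=\emptyset$. Such a map is open, hence onto. On crossing $f(Z)$ in one of the two directions, the fiber is surgered along a simple closed curve, the \emph{vanishing cycle}.

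We call $f$ a \emph{genus one BLF} if every component of every regular fiber is a sphere or a torus. We do not require the fibers to be connected or $f$ to be relatively minimal.

\subsection{Surgeries and blocks} \

We use the following standard facts freely. Homotopic circles in a $4$-manifold are isotopic. A diffeomorphism of the boundary of a solid torus that preserves the meridian extends over the solid torus, uniquely up to isotopy. Every diffeomorphism of $S^3$ extends over $B^4$ \cite{C}, and every diffeomorphism of $\#_k S^1\x S^2$ extends over $\natural_k S^1\x B^3$ \cite{LP}. In particular:
\begin{itemize}
\item[(LP)] All closed manifolds obtained by attaching $3$- and $4$-handles to a given $4$-manifold with connected boundary are diffeomorphic.
\end{itemize}
Finally, the mapping class group of $S^1\x S^2$ is $(\Z/2)^3$, generated by reflections of the two factors and by the \emph{Gluck twist}, which rotates $\{\theta\}\x S^2$ through the angle $\theta$ \cite{Gl}.

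Let $L$ be a union of two solid tori, that is, $S^3$, $S^1\x S^2$ or a lens space. Let $\tau$ be the involution of $L$ given by $(z,w)\mapsto(\bar z,\bar w)$ on each solid torus $S^1\x D^2$. We write $N^+(L)$ and $N^-(L)$ for the mapping tori of the identity and of $\tau$. Both have orientation reversing diffeomorphisms. The \emph{blocks} are the manifolds
\[ \CP,\qquad \CPb,\qquad E(n)\ \ (n\geq 2),\qquad N^{\pm}(L). \]
Note that $S^1\x S^3$ is a block, and that $E(1)=\CP\#9\CPb$ is a connected sum of blocks.

\begin{defn}
A closed $4$-manifold $X$ is \emph{built from} a closed, possibly empty, $4$-manifold $Y$ if there is an oriented cobordism from $Y$ to $X$ with handles of index at most two.
\end{defn}

This relation is transitive. Ordering the handles by index shows that a connected $X$ is built from a disjoint union of blocks if and only if it is obtained from a connected sum of blocks by surgeries along disjoint circles. Here the empty sum is $S^4$.

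\begin{lem}\label{cut}
A closed $4$-manifold $X$ is built from $Y$ in each of the following cases.
\begin{enumerate}
\item $Y$ is obtained by cutting $X$ along a copy of $S^3$ or $S^1\x S^2$, and filling both new boundary components with $B^4$ or $S^1\x B^3$, respectively.
\item $Y$ is obtained by replacing $S^2\x P\subset X$ with $B^3\x\partial P$, where $P$ is a compact surface.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) let $V$ be $B^4$ or $S^1\x B^3$. The gluing maps do not matter, so a cobordism from $Y$ to $X$ is obtained by attaching $V\x I$ to $Y\x I$ along $V\x\partial I$. This adds a $1$-handle and at most one $2$-handle. In (2) attach $B^3\x P$ along $B^3\x\partial P$. This adds one handle for each handle of $(P,\partial P)$, of the same index.
\end{proof}

\subsection{Marked fibrations and their closures} \

A \emph{slope} on a torus is an isotopy class of unoriented essential simple closed curves. We write $\gamma\cdot\gamma'\geq 0$ for the geometric intersection number, and call two slopes \emph{dual} if it equals one. The right-handed Dehn twist along $c$ is denoted by $t_c$. In a torus bundle, slopes can be transported along paths in the base.

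\begin{defn}
Let $E\to B$ be a genus one Lefschetz fibration with essential vanishing cycles, over a connected surface with $\partial B\neq\emptyset$. Let $\Delta\subset \operatorname{Int}B$ be its set of critical values. A \emph{marking} consists of finitely many \emph{corners} in $\partial B$, whose complementary arcs and circles are called \emph{sides}, and of a slope over each point of each side. The slopes must be invariant under transport along the side, and the two slopes that meet at a corner must be dual.
\end{defn}

Given a marking, we fill in $\partial E$ as follows. Over each side, slightly shortened near the corners, attach a bundle of solid tori whose meridians are the given slopes. This leaves a $3$-sphere at each corner, made of $T^2\x I$ and two solid tori, which we cap with $B^4$. Any closed manifold $\widehat E$ obtained in this way is called a \emph{closure} of the marked fibration. The part of $\widehat E$ over a small half-disk centered on a side is $(S^1\x D^2)\x I\cong S^1\x B^3$, and the part over a small neighborhood of a corner is $B^4$.

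Let $\alpha$ be a properly embedded arc in $B\setminus\Delta$ with endpoints on sides. Its \emph{weight} is $\gamma_0\cdot\gamma_1$, where $\gamma_0,\gamma_1$ are the slopes at its ends, compared along $\alpha$. We call $\alpha$ \emph{essential} if it does not cut off a disk disjoint from $\Delta$. Over $\alpha$ lies a union of two solid tori $Y_\alpha\subset\widehat E$. It is $S^1\x S^2$ if the weight is $0$, and $S^3$ if the weight is $1$.

\begin{lem}\label{cutarc}
If $\alpha$ has weight at most one, then $\widehat E$ is built from closures of the one or two marked fibrations obtained by cutting $B$ along $\alpha$. Each copy of $\alpha$ becomes part of a side if the weight is $0$, and carries one new corner if the weight is $1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{cut}(1) to $Y_\alpha$. If the weight is $1$, the new $4$-balls are the caps at the new corners. If it is $0$, regard each new $S^1\x B^3$ as a bundle of solid tori over a copy of $\alpha$.
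\end{proof}

The next two moves are familiar from almost toric and boundary fibrations \cite{Sy,BCK,CKW}.

\begin{lem}\label{trade}
Let an embedded arc join a side with slope $\gamma$ to a critical value with vanishing cycle $c$. Let $E'$ be the restriction of $E$ to the complement of a half-disk neighborhood $D$ of the arc.
\begin{enumerate}
\item If $c=\gamma$, then $\widehat E\cong\widehat{E'}\#\CPb$, where $E'$ has no new corner.
\item If $c$ is dual to $\gamma$, then $\widehat E\cong\widehat{E'}$, where $E'$ has one new corner.
\end{enumerate}
Conversely, any corner can be traded for a critical value without changing the closure.
\end{lem}

\begin{proof}
The frontier of $D$ has weight $\gamma\cdot t_c(\gamma)=(\gamma\cdot c)^2$. The part of $\widehat E$ over $D$ is $S^1\x B^3$ with a $2$-handle attached along $c$, with framing $-1$ relative to the fiber. In case (1) the curve $c$ bounds a meridian disk, so this part is $(S^1\x B^3)\#\CPb$. In case (2) the $2$-handle cancels the $1$-handle, so this part is $B^4$. For the converse, let $\gamma,\gamma'$ be dual. For one of the two slopes $c=\gamma\pm\gamma'$ we have $t_c(\gamma)=\gamma'$, and for the other $t_c^{-1}(\gamma)=\gamma'$. So every corner arises as in (2).
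\end{proof}

\begin{lem}\label{annulus}
If $B$ is an annulus without corners or critical values, and the monodromy is $\pm\mathrm{id}$, then $\widehat E\cong N^{\pm}(L)$, where $L$ is the manifold over a spanning arc.
\end{lem}

\begin{proof}
The closure is an $L$-bundle over the circle. Its monodromy preserves both solid tori, and may be taken to be $\pm\mathrm{id}$ on the Heegaard torus. It is therefore isotopic to the identity or to $\tau$.
\end{proof}

\section{Removing the sphere fibers}\label{sec:spheres}

Let $f:X\to S^2$ be a genus one BLF. A Lefschetz point with inessential vanishing cycle lies on a $(-1)$-sphere in a fiber. We blow down all such spheres, so that the remaining Lefschetz points lie on torus components. If $Z=\emptyset$, then $X$ is now a sphere bundle or a genus one Lefschetz fibration over a connected covering of $S^2$, that is, over $S^2$. The two sphere bundles are obtained from $S^4$ by surgery along a circle, and the other case is dealt with at the end of the section. So assume $Z\neq\emptyset$.

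Let $W$ be the space of connected components of fibers of $f$. Each component contains at most two points of $Z$. Those containing none form surfaces, the \emph{faces} of $W$, which are immersed in $S^2$ by the map induced by $f$. Those containing one point form the \emph{edges}, and those containing two are the \emph{vertices}. We put an extra vertex on each edge that is a circle. Thickening the vertices and edges decomposes $X$ into pieces of three kinds.

\begin{itemize}
\item A \emph{vertex piece} $X_v$ lies over a small square $Q$. The images of its $m\in\{1,2\}$ round arcs are midlines of $Q$. Let $F_v$ be the fiber of $X_v$ over a corner of $Q$ from which these midlines are crossed in the direction of surgery. It contains $m$ disjoint vanishing cycles $c_i$, and $X_v$ is $F_v\x Q$ with $2$-handles attached along them, with the fiber framing. Collapsing the $c_i$ to points gives the connected singular fiber $v$. Hence $F_v$ is connected, and so it is a sphere or a torus.
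\item An \emph{edge piece} is $Y_e\x I$, lying over a strip. Here $Y_e$ is $F_e\x I$ with a $2$-handle attached along a vanishing cycle $c_e$, and $F_e$ is again a sphere or a torus.
\item A \emph{face piece} is a genus one Lefschetz fibration, or a product $S^2\x P$, over a compact surface $P$ with boundary.
\end{itemize}

We modify $X$ in three steps. By Lemma~\ref{cut}, $X$ is built from the result of each.

\smallskip
\noindent\textbf{Faces.} Replace each face piece $S^2\x P$ by $B^3\x\partial P$. This attaches $3$-handles to the vertex pieces. It turns each edge piece into $\widehat Y_e\x I$, where $\widehat Y_e$ is $Y_e$ with its boundary spheres capped by balls. There are three kinds of edges.
\begin{itemize}
\item A \emph{spherical} edge has $F_e=S^2$, and $\widehat Y_e\cong S^3$.
\item A \emph{trivial} edge has $F_e=T^2$ and $c_e$ inessential, and $\widehat Y_e\cong T^2\x I$.
\item An \emph{essential} edge has $F_e=T^2$ and $c_e$ essential, and $\widehat Y_e$ is a solid torus.
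\end{itemize}

\smallskip
\noindent\textbf{Edges.} For each spherical edge, cut along the middle $3$-sphere of $\widehat Y_e\x I$, cap with $4$-balls, and absorb the two halves into the adjacent vertex pieces. For each trivial edge, fix a product structure on $\widehat Y_e$, so that $\widehat Y_e\x I$ is a torus bundle over its strip.

\smallskip
\noindent\textbf{Vertices.} Each $X_v$ has now become a manifold $\widehat X_v$, obtained from it by attaching $3$- and $4$-handles. To identify $\widehat X_v$ we use the following observation. If $c_1$ bounds a disk in $F_v$, then its handle is attached along a $0$-framed unknot, and contributes a boundary connected summand $S^2\x D^2$. The same holds for $c_2$ if it bounds a disk in the surface obtained by surgery along $c_1$.

\emph{Case 1: $F_v$ is a sphere.} Then $X_v\cong\natural_{m+1}S^2\x D^2$, and $\widehat X_v$ is closed. By (LP) it is $S^4$.

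\emph{Case 2: $F_v$ is a torus and every $c_i$ is inessential.} Over each quadrant of $Q$ there is exactly one torus component, and $\partial\widehat X_v$ is a torus bundle over $\partial Q$. We claim that this bundle extends to a torus bundle $\widehat X_v\to Q$.

Choose a disk $D\subset F_v$ containing the $c_i$ in its interior. All the handles are attached to $D\x Q$, so
\[ \widehat X_v=\big((F_v\setminus\operatorname{Int}D)\x Q\big)\cup K, \]
where $K$ is $\natural_m S^2\x D^2$ with $3$- and $4$-handles attached. The boundary of $K$ is the union of $\partial D\x Q$ and a part lying over $\partial Q$. The latter is a cyclic chain of copies of $D\x I$, because over a trivial edge the $3$-handle cancels the $2$-handle. It is thus a solid torus with meridian $\partial D$, and the identity of $\partial D\x Q$ extends to a diffeomorphism $\partial K\to\partial(D\x Q)$. By (LP) we have $K\cup B^4\cong S^4$. So $K$ is a $4$-ball, and the diffeomorphism extends to $K\to D\x Q$. Hence $\widehat X_v\cong F_v\x Q$, and the fibers of $\partial \widehat X_v\to\partial Q$ are homologous in the boundary to $F_v\x\{pt\}$. A fibration of $T^3$ over the circle is determined up to isotopy by the class of its fiber \cite{Wa}. The claim follows.

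\emph{Case 3: $F_v$ is a torus and $c_1$ is essential.} Surgery along $c_1$ turns $F_v$ into a sphere. Thus $F_v\x Q$ with the first handle attached is the product of $I$ and a punctured solid torus, and
\[ X_v\cong (S^1\x B^3)\,\natural\,(\natural_m S^2\x D^2). \]
The curve $c_2$, if present, is either inessential or parallel to $c_1$. In all cases $\partial\widehat X_v$ consists of a torus bundle over an arc of $\partial Q$, and two solid tori coming from essential edges. Both solid tori have meridian $c_1$, so $\partial\widehat X_v\cong S^1\x S^2$. Cut along this $3$-manifold and fill both sides with $S^1\x B^3$. On the inner side we get $S^1\x S^3$, by (LP). On the outer side we regard the filling as a bundle of solid tori over the arc, which joins the bundles over the two essential edges.

\smallskip
Let $B$ be the union of the surfaces $P$ of the torus faces, the strips of the trivial edges, and the squares of Case 2. This is a compact surface immersed in $S^2$, and hence oriented. It carries a genus one Lefschetz fibration, and over $\partial B$ lie the bundles of solid tori coming from the essential edges and from Case 3. So the components of $B$ with boundary give closures of marked fibrations without corners.

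A closed component of $B$ covers $S^2$, so it is a sphere. A relatively minimal genus one Lefschetz fibration over $S^2$ has total space $E(n)$ if it has critical points \cite{K,Mo}, and total space $S^1\x L$, with $L$ of Heegaard genus at most one, if it has none \cite[Section 5]{BK}. Restoring the blow-ups, we arrive at the following.

\begin{thm}\label{reduce}
A $4$-manifold admitting a genus one BLF is built from a disjoint union of blocks and closures of marked fibrations.
\end{thm}

\section{Genus one Lefschetz fibrations over surfaces with boundary}\label{sec:arcs}

In this section we decompose the closures. The base may have any genus and any number of boundary components.

\begin{thm}\label{closures}
Every closure of a marked fibration is built from a disjoint union of copies of $\CP$, $\CPb$ and $N^{\pm}(L)$.
\end{thm}

We start with the case treated by Orlik and Raymond \cite{OR}, and include the short proof.

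\begin{lem}\label{polygon}
Theorem~\ref{closures} holds if $B$ is a disk without critical values. If moreover there are exactly two corners, then $\widehat E\cong S^4$.
\end{lem}

\begin{proof}
We use induction on the number $n$ of corners, and view all slopes in one fiber. If $n=0$, then $\widehat E$ is a union of two copies of $S^1\x B^3$, so it is $S^1\x S^3$. The case $n=1$ cannot occur. If $n=2$, then $\widehat E$ is a union of two $4$-balls, so it is $S^4$. If $n=3$, the part over a neighborhood of one closed side consists of two $4$-balls glued along Heegaard solid tori of their boundaries. This is a $4$-ball with a $2$-handle attached along an unknot. Its complement is a $4$-ball, so $\widehat E$ is $\CP$ or $\CPb$.

Let $n\geq4$. Represent the slopes by primitive vectors $v_j\in\Z^2$, indexed cyclically, and let $v_i$ have the largest Euclidean norm. Both neighbors of $v_i$ are dual to it, so $v_{i+1}\pm v_{i-1}=av_i$ for some sign and some integer $a$. The triangle inequality gives $|a|\leq 2$. Equality would force $v_{i+1}$ and $v_{i-1}$ to be parallel, in which case $a=0$. Hence an arc joining the sides $i-1$ and $i+1$ has weight $|a|\leq1$. Cutting along it gives disks with $2+|a|$ and $n-2+|a|$ corners. Both numbers are less than $n$, so Lemma~\ref{cutarc} completes the induction.
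\end{proof}

The following lemma is the heart of the argument.

\begin{lem}\label{key}
For a marked fibration such that $B\setminus\Delta$ is not a disk, at least one of the following holds.
\begin{itemize}
\item[(a)] Some embedded arc joins a side with slope $\gamma$ to a critical value with vanishing cycle $c$, where $\gamma\cdot c\leq 1$.
\item[(b)] Some essential arc has weight at most one.
\item[(c)] $B$ is an annulus, $\Delta=\emptyset$, and the monodromy is $\pm\mathrm{id}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be the tree dual to the Farey tessellation. Its vertices are the triples of pairwise dual slopes, and its edges are the pairs of dual slopes. The group $G=PSL(2,\Z)$ acts on $T$. Vertex stabilizers have order three, and oriented edges have trivial stabilizers. The vertices and edges containing a slope $\gamma$ form a line $T_\gamma$, which $t_\gamma$ translates by one edge. Two lines $T_\gamma$ and $T_{\gamma'}$ meet if and only if $\gamma\cdot\gamma'\leq1$.

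Let $B^\circ$ be $B$ with a small open disk removed around each $x\in\Delta$, and let $\partial_x$ be the new boundary circle. We assign to $\partial_x$ the slope of its vanishing cycle. Choose a map $\phi$ from the universal cover of $B^\circ$ to $T$, equivariant for the monodromy, such that
\begin{itemize}
\item each lift of a side, with slope $\gamma$, maps into $T_\gamma$, and lifts of corners map to vertices;
\item each lift of a circle $\partial_x$, with slope $c$, maps homeomorphically onto $T_c$.
\end{itemize}
These conditions can be met on the boundary, since the slopes at a corner are dual and the monodromy around $\partial_x$ is a single twist along $c$. The map then extends because $T$ is contractible. Make $\phi$ transverse to the midpoints of the edges. Their preimage descends to a compact properly embedded $1$-manifold $\Gamma\subset B^\circ$, which meets each $\partial_x$ exactly once. It has two further properties.
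\begin{itemize}
\item[(i)] If a path with endpoints on sides or circles $\partial_x$ is contained in $\Gamma$ or is disjoint from $\Gamma$, then the slopes at its ends intersect at most once. Indeed, $\phi$ sends a lift of the path to a midpoint or into the star of one vertex, so the two lines meet.
\item[(ii)] A circle of $\Gamma$ has monodromy $\pm\mathrm{id}$, since it is two-sided and so its monodromy fixes an oriented edge. A connected subsurface disjoint from $\Gamma$ has monodromy in a subgroup of $G$ of order three.
\end{itemize}

Assume that (a) and (b) fail. By (i), no arc of $\Gamma$ joins $\partial B$ to a circle $\partial_x$, and every arc of $\Gamma$ with both ends on $\partial B$ cuts off a disk from $B^\circ$. The remaining arcs join the circles $\partial_x$ in disjoint pairs. We call them \emph{pairing arcs}.

Suppose first that every circle of $\Gamma$ bounds a disk in $B^\circ$. Remove from $B^\circ$ these disks, the disks cut off by arcs, and the pairing arcs. What is left is a connected subsurface $R$, disjoint from $\Gamma$, that meets every boundary component of $B^\circ$. If $\Delta\neq\emptyset$, an arc in $R$ from $\partial B$ to some $\partial_x$ gives (a). If $\Delta=\emptyset$, then $B$ is not a disk, so it has an essential arc. This arc can be isotoped into $R$, which gives (b). Both conclusions contradict our assumption.

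So some circle of $\Gamma$ does not bound a disk. We claim:
\begin{itemize}
\item[($*$)] A simple closed curve in $B^\circ$ that has monodromy $\pm\mathrm{id}$ and does not bound a disk is parallel in $B^\circ$ to every component of $\partial B$.
\end{itemize}
To see this, start on a side of a given component of $\partial B$, run to the curve, go around it, and return to the same side. This is an embedded arc of weight zero. Since (b) fails, it cuts off a disk, and so the curve is parallel to the given component.

If $\partial B$ is disconnected, ($*$) shows that $B^\circ$ is an annulus, and (c) holds. It remains to rule out the case in which $\partial B$ is connected. In this case its monodromy is $\pm\mathrm{id}$, by ($*$) and (ii).

Suppose that $\Delta=\emptyset$, so that $B$ has positive genus. The circles of $\Gamma$ that do not bound disks are parallel to $\partial B$. The one farthest from $\partial B$ bounds a smaller copy of $B$, inside which all circles of $\Gamma$ bound disks. By (ii), the monodromy of $B$ in $G$ lies in a group of order three. If $a,b$ are simple closed curves in $B$ meeting once, then one of the nonseparating simple curves $a$, $b$, $ab$, $ab^{-1}$ has trivial monodromy in $G$. This contradicts ($*$).

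Suppose that $\Delta\neq\emptyset$. Take a pairing arc from $\partial_x$ to $\partial_y$, and let $c,c'$ be the two vanishing cycles, compared along it. Then $c\cdot c'\leq 1$ by (i). Assume that $c=c'$. Both twists are right-handed, so $\phi$ maps the lifts of $\partial_x$ and $\partial_y$ at the ends of a lift of the arc onto $T_c$ in the same direction, when both carry the boundary orientation. But the oriented boundary of a surface crosses a co-oriented arc in opposite directions at its two ends. Hence $c$ and $c'$ are dual. The twists $t_c$ and $t_{c'}$ generate $SL(2,\Z)$, so the monodromy is onto.

There is therefore an immersed path from a side, with slope $\gamma$, to $x$, whose vanishing cycle is $\gamma$. Remove its double points one at a time. At the first double point along the path, push the other strand back along the initial segment and over the hole bounded by $\partial B$. Each such move inserts a conjugate of the boundary loop into the path. The monodromy of that loop is $\pm\mathrm{id}$, so the vanishing cycle does not change. The resulting embedded arc gives (a), a contradiction.
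\end{proof}

\noindent\textit{Proof of Theorem~\ref{closures}.}
We use induction on the rank $r$ of the free group $\pi_1(B\setminus\Delta)$. The case $r=0$ is Lemma~\ref{polygon}. For $r>0$ apply Lemma~\ref{key}. In case (a), Lemma~\ref{trade} removes a critical value, possibly splitting off a copy of $\CPb$. In case (b), Lemma~\ref{cutarc} gives one or two marked fibrations. Each has rank less than $r$, because the arc is essential.

In case (c), suppose that a boundary circle has corners. Take an arc that starts on one of its sides, runs once around the annulus close to this circle, and returns to the same side. The arc has weight zero. Cutting along it splits off a disk containing all the corners of the circle, to which Lemma~\ref{polygon} applies. After doing this for both boundary circles we are left with an annulus without corners, and Lemma~\ref{annulus} applies. \qed

\section{Four-manifolds admitting genus one BLFs}\label{sec:main}

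Theorems~\ref{reduce} and \ref{closures} give a necessary condition for the existence of a genus one BLF. We now show that it is sufficient. The fibers in the constructions below are spheres and tori for all the choices involved. We make the choices generically, so that the resulting maps are in general position.

\begin{lem}\label{fill}
Let $u:A\to S^2$ be an immersion of a collar $A$ of $\partial D^2$. Then each of $S^2\x D^2$ and $B^3\x S^1$ has a map to $S^2$ which agrees with $(y,z)\mapsto u(z)$ near the boundary $S^2\x S^1$, has only round singularities, and whose regular fibers are unions of spheres and tori.
\end{lem}

\begin{proof}
We first extend the germ of $u$ along $\partial D^2$ to a branched immersion of $D^2$. Identify $D^2$ with a disk in $\mathbb{C}$ so that $u$ preserves orientation and the unit circle is a core of $A$. Identify $S^2$ with $\mathbb{C}\cup\{\infty\}$ so that the image of this circle misses $\infty$. A partial sum of the Fourier series of $u$ is a rational function $R$ that is $C^1$-close to $u$ on the unit circle. After a small perturbation, all branch points of $R$ are simple. Near the unit circle we have $R=u\circ\psi$ for an orientation preserving embedding $\psi$ into $A$. Use $\psi$ to glue the unit disk to the part of $A$ outside the image of the unit circle. Then $R$ and $u$ define the required extension, which we still call $u$.

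The map $(y,z)\mapsto u(z)$ is a submersion except at the branch points, near which it has the form $(y,z)\mapsto z^2$ on $S^2\x D'$ for a small disk $D'$. We replace this model as follows. Let
\[ h(x)=(x_1^2-1)^2+x_2^2+x_3^2,\qquad \iota(x)=(-x_1,-x_2,x_3), \]
and let $J=h^{-1}[\tfrac12,2]\subset\R^3$. This is a $3$-sphere with three balls removed, and $h$ has a single critical point in $J$, which is indefinite. The level $h=2$ is one sphere, and the level $h=\frac12$ consists of two spheres exchanged by $\iota$. The mapping torus of $\iota|_J$ maps to the annulus $S^1\x[\frac12,2]$ with one round circle and with sphere fibers. Fill its end $h=2$ with a trivial sphere bundle over a disk, and call the result $U$. Then $U$ maps to a disk, and $\partial U$ is a sphere bundle over the connected double cover of the boundary circle, as is $\partial(S^2\x D')$.

The mapping torus of $\iota$ on $S^3$ is $S^1\x S^3$, and surgery along a generating circle gives $S^4$. So $U$ is the exterior of a circle in $S^4$, and $U\cong S^2\x D^2$. Consider two fiber preserving identifications of $\partial U$ with $\partial(S^2\x D')$ that differ by the Gluck twist. One of them extends to a diffeomorphism $U\to S^2\x D'$. Using it at each branch point, we obtain the desired map on $S^2\x D^2$.

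For $B^3\x S^1$, choose a small disk $D''$ away from the branch points on which $u$ is an embedding. It suffices to replace $S^2\x D''$ by a copy of $B^3\x S^1$ that fibers suitably over $D''$. Such a copy is the exterior of a sphere fiber in the genus one fibration of $S^4$ from \cite{ADK}. Explicitly, let $V$ be a solid torus with longitude $\beta$. The product $S^1\x(V\setminus \operatorname{Int}B^3)$ maps to an annulus with one round circle, with tori on one side and spheres on the other. Attach $T^2\x D^2$ along $S^1\x\partial V$, preserving the fibers, so that $\partial D^2$ goes to the class $[S^1]+\beta$. The union of $S^1\x V$ and $T^2\x D^2$ is then $S^1\x S^3$, and $S^1\x\{pt\}$ is a generating circle. Its exterior is $B^3\x S^1$.
\end{proof}

\noindent\textbf{Surgery along a circle.} Let $f:X\to S^2$ be a genus one BLF and $\lambda\subset X$ a circle. After a small isotopy, $\lambda$ misses the singular set and $f|_\lambda$ is a generic immersion. There is then a tubular neighborhood $S^1\x D^3$ of $\lambda$ on which
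\[ f(\theta,x)=j(\theta,x_1) \]
for an immersion $j$ of an annulus in $S^2$. Rotating the $(x_2,x_3)$-plane along $\lambda$ realizes both framings.

Modify the function $x_1$ inside $D^3$ by the birth of a pair of critical points of indices $2$ and $3$, and call the new function $g$. Remove an open ball $O$ around the new maximum, bounded by a level sphere. Each regular level of $g$ is a disk, or a disk and a sphere. So if we redefine $f$ as $j(\theta,g(x))$ on $S^1\x(D^3\setminus O)$, we add one round circle, and change the regular fibers only by adding spheres. Near the boundary $S^1\x\partial O$ the map is as in Lemma~\ref{fill}, and we extend it over $D^2\x S^2$. Thus the result of any surgery along $\lambda$ admits a genus one BLF.

\smallskip
\noindent\textbf{Connected sums.} Let $X_1$ and $X_2$ have genus one BLFs. Choose disjoint disks $D_1,D_2\subset S^2$ of regular values, and lift $\partial D_i$ to a circle $\lambda_i\subset X_i$. Remove a neighborhood of $\lambda_i$ as above, with $x_1$ increasing away from $D_i$. The new boundary is a sphere bundle over the boundary of a slightly larger disk $D_i'$. Let $P$ be the complement in $S^2$ of the interiors of $D_1'$, $D_2'$ and a third disk. Join the two manifolds by $S^2\x P$, compatibly with the orientations, and fill the third boundary component with $B^3\x S^1$ using Lemma~\ref{fill}.

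The result is the outgoing boundary of the cobordism obtained by attaching $B^3\x P$ to $(X_1\sqcup X_2)\x I$ along two of the three components of $B^3\x\partial P$. This attachment is a single $1$-handle. So $X_1\#X_2$ admits a genus one BLF.

\smallskip
\noindent\textbf{The blocks.} The surfaces $E(n)$ have their elliptic fibrations. The manifolds $N^\pm(L)$ are closures over an annulus. The moment map exhibits both $\CP$ and $\CPb$ as closures over a triangle, whose corners can be traded for critical values by Lemma~\ref{trade}. It is therefore enough to treat a closure without corners over a surface $B\subset S^2$.

The bundle of solid tori over a boundary circle has monodromy $(z,w)\mapsto(z,z^kw)$ or $(\bar z,z^k\bar w)$, up to isotopy. Both maps preserve the function
\[ -|w|^2+\epsilon\,\rho(|w|)\operatorname{Re}z, \]
where $\rho$ is a bump function equal to $1$ near $0$, and $\epsilon>0$ is small. This function has one critical point of index $2$ and one maximum. Using it, we extend the fibration over a collar outside $B$, with one round circle, until only a neighborhood $B^3\x S^1$ of the circle of maxima is left. Lemma~\ref{fill} extends the map over this neighborhood.

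\smallskip
Together with Theorems~\ref{reduce} and \ref{closures}, these constructions prove our main result.

\begin{thm}\label{main}
A closed connected oriented smooth $4$-manifold admits a genus one broken Lefschetz fibration over $S^2$ if and only if it is obtained by surgeries along disjoint circles from a connected sum of copies of
\[ \CP,\qquad \CPb,\qquad E(n)\ \ (n\geq2),\qquad N^{+}(L),\qquad N^{-}(L), \]
where $L$ ranges over $S^3$, $S^1\x S^2$ and the lens spaces.
\end{thm}

The double of a $4$-dimensional $2$-handlebody $H$ is the boundary of $H\x I$, so it is obtained from $\#_kS^1\x S^3$ by surgeries along circles. Hence all such doubles admit genus one BLFs. In the other direction we have the following restrictions.

\begin{cor}\label{psc}
If $X$ admits a genus one BLF, then
\[ X\cong E(n_1)\#\cdots\#E(n_r)\#X_0, \]
where $r\geq0$, each $n_i\geq2$, and $X_0$ has a metric of positive scalar curvature.

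A closed simply connected smooth $4$-manifold is orientation preservingly homeomorphic to one admitting a genus one BLF if and only if it is not spin, or it is spin with $\sigma\leq0$ and $b_2\geq\frac{11}{8}|\sigma|$.
\end{cor}

\begin{proof}
The summands $E(n)$ in Theorem~\ref{main} are simply connected, so the circles can be isotoped off them. The other blocks have positive scalar curvature, since $\tau$ is an isometry of the standard metric on $L$. This property is preserved by connected sums and by surgeries along circles \cite{GL,SY}.

If $X$ is spin, then the $n_i$ are even, and $\sigma(X_0)=0$ by the Lichnerowicz theorem. So $\sigma(X)=-8\sum n_i$ and $b_2(X)\geq\sum(12n_i-2)\geq11\sum n_i$. Conversely, by the theorems of Freedman and Donaldson (see \cite{GS}), a manifold satisfying the stated conditions is homeomorphic to a connected sum of copies of $\CP$ and $\CPb$, or of $E(2)$ and $S^2\x S^2$.
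\end{proof}

For example, the $K3$ surface with its orientation reversed admits no genus one BLF.

\begin{cor}\label{kahler}
A compact K\"ahler surface admits a genus one BLF if and only if it is rational or ruled, or its minimal model is deformation equivalent to some $E(n)$.
\end{cor}

\begin{proof}
A sphere bundle over a surface is the double of a disk bundle, so the listed surfaces admit genus one BLFs. Conversely, let $X$ be K\"ahler and decomposed as in Corollary~\ref{psc}. If $r=0$, then $X$ has a metric of positive scalar curvature, so it is rational or ruled \cite{FM}.

Otherwise $X\cong E(n)\#M$ with $n\geq2$. By \cite{KMT}, $M$ is negative definite and $\pi_1(X)$ has no nontrivial finite quotient. The blow-up formula shows that the Seiberg--Witten basic classes of $X$ are the classes $\kappa+\sum\pm e_i$, where $\kappa$ is basic for $E(n)$ and the $e_i$ diagonalize the form of $M$. Thus no difference of basic classes has positive square. The largest divisibility of a difference of square zero is $2(n-2)$, where the zero class has divisibility $0$.

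We compare this with the basic classes of the minimal model of $X$ \cite{FM,GS}. It is not of general type, since twice its canonical class would be a difference of positive square. As $b_1=0$ and $b^+\geq3$, it is a $K3$ surface or an elliptic surface over $S^2$. Its fundamental group is then a $2$-orbifold group, so it is residually finite, and hence trivial. So the minimal model is $E(n)_{p,q}$ up to deformation, with the same $n$ because $b^+$ is the same. Here the largest divisibility is $2(npq-p-q)$. We get $n(pq-1)=p+q-2\leq pq-1$, which forces $p=q=1$.
\end{proof}

In particular, every broken Lefschetz fibration on a Dolgachev surface, or on a surface of general type, has a fiber component of genus at least two, even after blow-ups.

For a group $\pi$, let $\mathcal{L}(\pi)\subset H_4(\pi;\Z)$ be the subgroup generated by the images of the fundamental classes of all the $N^\pm(L)$, under all maps to $B\pi$.

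\begin{cor}\label{stable}
Let $X$ be a closed connected oriented $4$-manifold with fundamental group $\pi$ and classifying map $c:X\to B\pi$. Then $X\#a\CP\#b\CPb$ admits a genus one BLF for some $a,b\geq0$ if and only if $c_*[X]\in\mathcal{L}(\pi)$. If $\pi$ is torsion free, this means that $c_*[X]=0$.
\end{cor}

\begin{proof}
Projective plane summands do not change $c_*[X]$. Suppose that $X$ is built from blocks. The cobordism is obtained from $X$ by attaching handles of index at least three, so $c$ extends over it. Simply connected blocks contribute nothing, and so $c_*[X]\in\mathcal{L}(\pi)$.

Conversely, represent $c_*[X]$ by a map from a connected sum of manifolds $N^\pm(L)$. After adding copies of $S^1\x S^3$, this map is onto on fundamental groups. Finitely many surgeries along circles kill the kernel. The resulting manifold $X'$ admits a genus one BLF, and has the same fundamental group and the same class in $H_4(\pi;\Z)$ as $X$. By Kreck's stable classification \cite{Kr}, two such manifolds become diffeomorphic after connected sums with copies of $\CP$ and $\CPb$.

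If $\pi$ is torsion free, every map $N^\pm(L)\to B\pi$ factors up to homotopy through a circle, a torus or a Klein bottle. Hence $\mathcal{L}(\pi)=0$.
\end{proof}

\section{Homotopy spheres admitting genus one BLFs}

The manifolds in Theorem~\ref{main} include the doubles of all contractible $2$-handlebodies, a classical source of potentially exotic $4$-spheres. When the fibers are connected, no exotic sphere can occur.

\begin{thm}\label{sphere}
A homotopy $4$-sphere that admits a genus one BLF with connected fibers is diffeomorphic to $S^4$.
\end{thm}

\begin{lem}\label{split}
Let a homotopy $4$-sphere $X$ be the union of $X_1$ and $X_2$ along $S^1\x S^2$. Then, after possibly exchanging the indices,
\[ X\cong(X_1\cup S^1\x B^3)\,\#\,(X_2\cup D^2\x S^2) \]
for suitable gluing maps.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, we may assume that $H_1(S^1\x S^2)\to H_1(X_2)$ is an isomorphism. Then $\pi_1(X_2)$ retracts onto $\pi_1(S^1\x S^2)$, so $\pi_1(X)$ maps onto $\pi_1(X_1)$ by van Kampen's theorem. Hence $X_1'=X_1\cup S^1\x B^3$ is simply connected, and the core of $S^1\x B^3$ is a trivial circle in it. Therefore $X_1\cong X_1'\#(D^2\x S^2)$.
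\end{proof}

\noindent\textit{Proof of Theorem~\ref{sphere}.}
The fibration is relatively minimal, since $H_2(X)=0$, and $Z\neq\emptyset$ by the classification recalled in Section~\ref{sec:spheres}. The round image has no double points: with connected fibers, the two vanishing cycles at a double point would be disjoint and jointly nonseparating, which needs genus two. So $f(Z)$ consists of disjoint circles, each with tori on one side and spheres on the other.

Push each circle of $f(Z)$ slightly to its sphere side. The preimages of the new circles are copies of $S^1\x S^2$. They cut $X$ into pieces of two kinds. The first kind is $S^2\x P$, with $P$ planar. The second is the exterior of circles $\lambda_1,\dots,\lambda_b$ in a closure $M$ over a planar surface $B$ with $b$ boundary components and no corners. Here $\lambda_j$ is a section of the bundle of solid tori over the $j$th boundary component.

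Apply Lemma~\ref{split} to these copies of $S^1\x S^2$ in turn. We find that $X$ is a connected sum of homotopy spheres, each obtained from one piece by filling its boundary components with copies of $S^1\x B^3$ and $D^2\x S^2$. A piece of the first kind yields a sphere bundle over $S^2$ or some $\#_kS^1\x S^3$. The only homotopy sphere among these is $S^4$.

A piece of the second kind yields $M$ with $s$ of the circles $\lambda_j$ surgered. If $M$ has $k$ Lefschetz points, the Euler characteristic is $k+2s=2$. Since $\pi_1(M)$ maps onto the free group $\pi_1(B)$, we also have $s\geq b-1$. This leaves three cases.

\smallskip
\noindent\textbf{$B$ is a disk, $k=2$, $s=0$.} An essential arc cuts off a half-disk containing one critical value, and has weight $(\gamma\cdot c)^2$ in the notation of Lemma~\ref{trade}. So alternative (a) of Lemma~\ref{key} holds, and Lemma~\ref{trade} removes one critical value. There are now no essential arcs, so (a) holds again, and we remove the other. Thus $M$ is a closure over a disk with $n\leq2$ corners and no critical values, blown up $2-n$ times. As $H_2(M)=0$, we have $n=2$, and $M\cong S^4$ by Lemma~\ref{polygon}.

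\smallskip
\noindent\textbf{$B$ is a disk, $k=0$, $s=1$.} Then $M\cong S^1\x S^3$, and the surgered circle must generate its fundamental group. The result is $S^4$.

\smallskip
\noindent\textbf{$B$ is an annulus, $k=0$, $s=1$.} Then $M$ is an $L$-bundle over the circle, and the surgered circle $\lambda$ is a section. The fundamental group after surgery is the group of coinvariants of the monodromy on the cyclic group $\pi_1(L)$. This is nontrivial if $L=S^1\x S^2$, so the two boundary slopes are distinct. The monodromy of the torus bundle preserves both, so it is $\pm\mathrm{id}$, and $M\cong N^\pm(L)$ by Lemma~\ref{annulus}. If $L=S^3$, we conclude as in the previous case.

Otherwise, vanishing of the coinvariants means that $M\cong N^-(L)$ and that $\pi_1(L)$ has odd order. All sections are then conjugate in $\pi_1(M)$, so we may assume that $\lambda$ is swept out by a fixed point of $\tau$. Now $\tau$ is the covering involution of the double cover of $S^3$ branched along a two-bridge knot. By Zeeman's fibration theorem \cite{Ze}, one of the two surgeries along $\lambda$ is $S^4$, and its belt sphere is the $2$-twist spin of this knot. The other surgery is the Gluck twist along the twist-spun knot, which is $S^4$ by Gordon's theorem \cite{Go}. \qed

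\begin{rk}
Theorem~\ref{main} is unchanged if the maps are also allowed to have circles of definite folds, since Lemma~\ref{fill} replaces a neighborhood of such a circle. Theorem~\ref{closures} also applies to the boundary Lefschetz fibrations of Cavalcanti and Klaasse \cite{CK} with torus fibers, whose total spaces are blow-ups of closures without corners. These were classified in \cite{BCK} when the base is a disk. Over any oriented base with nonempty boundary, we see that they are built from projective planes and the manifolds $N^\pm(L)$, and so have metrics of positive scalar curvature.
\end{rk}

\begin{rk}
Theorem~\ref{main} says which manifolds occur, but not when two of its surgery descriptions give the same manifold. No algorithm can decide this in general, since Markov's undecidability theorem already applies to surgeries along circles in $\#_kS^1\x S^3$ (see \cite{GS}). Our method does not reach genus two, because Lemma~\ref{key} depends on the action of the mapping class group of the torus on a tree.
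\end{rk}

\begin{thebibliography}{KMMW}

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005), 1043--1114.

\bibitem[B]{B} R. \.I. Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008), arXiv:0801.3139.

\bibitem[BK]{BK} R. \.I. Baykur and S. Kamada, \emph{Classification of broken Lefschetz fibrations with small fiber genera}, J. Math. Soc. Japan 67 (2015), 877--901, arXiv:1010.5814.

\bibitem[BS]{BS} R. \.I. Baykur and O. Saeki, \emph{Simplifying indefinite fibrations on $4$-manifolds}, arXiv:1705.11169.

\bibitem[Be]{Be} S. Behrens, \emph{On $4$-manifolds, folds and cusps}, Pacific J. Math. 264 (2013), 257--306.

\bibitem[BCK]{BCK} S. Behrens, G. R. Cavalcanti and R. L. Klaasse, \emph{Classification of boundary Lefschetz fibrations over the disc}, arXiv:1706.09207.

\bibitem[CK]{CK} G. R. Cavalcanti and R. L. Klaasse, \emph{Fibrations and stable generalized complex structures}, arXiv:1703.03798.

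\bibitem[CKW]{CKW} G. R. Cavalcanti, R. L. Klaasse and A. Witte, \emph{Fibrations in semi-toric and generalized complex geometry}, arXiv:2012.13282.

\bibitem[C]{C} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. 6 (1997), 445--479.

\bibitem[Gl]{Gl} H. Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962), 308--333.

\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[Go]{Go} C. McA. Gordon, \emph{Knots in the $4$-sphere}, Comment. Math. Helv. 51 (1976), 585--596.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

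\bibitem[H1]{H1} K. Hayano, \emph{On genus-$1$ simplified broken Lefschetz fibrations}, Algebr. Geom. Topol. 11 (2011), 1267--1322.

\bibitem[H2]{H2} K. Hayano, \emph{Complete classification of genus-$1$ simplified broken Lefschetz fibrations}, Hiroshima Math. J. 44 (2014), 223--234.

\bibitem[KMMW]{KMMW} S. Kamada, Y. Matsumoto, T. Matumoto and K. Waki, \emph{Chart description and a new proof of the classification theorem of genus one Lefschetz fibrations}, J. Math. Soc. Japan 57 (2005), 537--555.

\bibitem[K]{K} A. Kas, \emph{On the deformation types of regular elliptic surfaces}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 107--111.

\bibitem[KMT]{KMT} D. Kotschick, J. W. Morgan and C. H. Taubes, \emph{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 119--124.

\bibitem[Kr]{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

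\bibitem[LP]{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on $4$-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem[L]{L} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009), 277--318.

\bibitem[Ma]{Ma} B. Martelli, \emph{Four-manifolds with shadow-complexity zero}, Int. Math. Res. Not. (2011), arXiv:0909.0168.

\bibitem[Mo]{Mo} B. Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.

\bibitem[OR]{OR} P. Orlik and F. Raymond, \emph{Actions of the torus on $4$-manifolds.~I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem[Sa1]{Sa1} O. Saeki, \emph{Elimination of definite fold}, Kyushu J. Math. 60 (2006), 363--382.

\bibitem[Sa2]{Sa2} O. Saeki, \emph{Morse functions with sphere fibers}, Hiroshima Math. J. 36 (2006), 141--170.

\bibitem[SS]{SS} O. Saeki and K. Suzuoka, \emph{Generic smooth maps with sphere fibers}, J. Math. Soc. Japan 57 (2005), 881--902.

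\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem[Sy]{Sy} M. Symington, \emph{Four dimensions from two in symplectic topology}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003, 153--208.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem[Ze]{Ze} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}

\end{document}
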